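\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\dalt}{\operatorname{dalt}}
\newcommand{\ZZ}{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Dealternating number and Turaev genus]{The dealternating number of knots with prescribed Turaev genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the dealternating number of a knot is not bounded by any function of its Turaev genus, and we determine all pairs of values taken by the two invariants. For any $1\leq g\leq d$ there is a prime knot with Turaev genus $g$, with Khovanov homology on $g+2$ diagonal lines, and with dealternating number exactly $d$. For fixed $g$, arbitrarily many values of $d$ occur in a single mutation class. In particular, a mutant of an almost alternating knot can have arbitrarily large dealternating number.

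The proof has two parts. We show that a diagram with few dealternators can be chosen to exhibit many pieces of the characteristic tangle decomposition of the knot. We then cut the knot open at those pieces and count dealternators with the Goeritz matrix.
\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Lee \cite{Lee}, the Khovanov homology of an alternating knot occupies two diagonal lines. For a general knot $K$, the number $w(K)$ of lines is controlled by the distance from $K$ to the alternating knots, and this distance can be measured in several ways.

The \emph{dealternating number} $\dalt(K)$ of Adams et al.~\cite{Adams} is the least number of crossing changes that turn some diagram of $K$ into an alternating diagram. Knots with $\dalt(K)=1$ are called \emph{almost alternating}. Asaeda and Przytycki proved that $w(K)\leq\dalt(K)+2$ \cite{AP}. The same bound holds with the \emph{Turaev genus} $g_T(K)$ in place of $\dalt(K)$ \cite{Man,CKS}. Karimi \cite{Karimi} derived the latter bound by extending Lee's theorem to alternating virtual links, and introduced the \emph{alternating genus} $g_{alt}(K)$, a version of the Turaev genus that allows virtual diagrams. Together with an inequality of Abe and Kishimoto \cite{AK}, his results give
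\begin{equation}\label{eq-chain}
w(K)-2\ \leq\ g_{alt}(K)\ \leq\ g_T(K)\ \leq\ \dalt(K).
\end{equation}

It has been asked whether the last inequality is always an equality, and in particular whether Turaev genus one implies almost alternating (see \cite{Lowrance}, \cite{AL} and \cite[Section 5]{KK}). The standard lower bounds for $\dalt$ also bound $g_T$, so they cannot separate the two. Moreover, Armond and Lowrance \cite{AL} proved that every link of Turaev genus one has an almost alternating mutant. We show that the two invariants are as independent as \eqref{eq-chain} allows.

\begin{main}
Let $1\leq g\leq N$. There are prime knots $K_g,K_{g+1},\ldots,K_N$, any two of which are related by a sequence of Conway mutations, such that
$$w(K_d)-2=g_{alt}(K_d)=g_T(K_d)=g\qquad\text{and}\qquad \dalt(K_d)=d.$$
\end{main}

Both $g_T$ and $\dalt$ vanish exactly on alternating knots. Hence the pairs $(g_T,\dalt)$ realized by knots are $(0,0)$ and all $(g,d)$ with $1\leq g\leq d$. We also show that, at Turaev genus one, the dealternating number can grow linearly with the crossing number (Corollary \ref{cor-linear}).

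Our knots are built from long sums of one alternating tangle and its mirror image. Sums of this kind go back to Lickorish and Thistlethwaite \cite{LT}, and they appear in the classification of diagrams of Turaev genus one \cite{AL,Kim}. The order of the summands does not affect the Turaev genus, but we will see that the dealternating number counts the changes between the two kinds of summand.

The difficulty is that a diagram realizing $\dalt(K)$ need not show the summands at all. To find them we use Menasco's crossing ball method \cite{Menasco}. Adams et al.~\cite{Adams} applied this method to almost alternating links, using the fact that innermost curves of intersection are forced towards the dealternator. Here we apply it to many Conway spheres at once, and compare the number of innermost curves with the number of spheres. This comparison works for any number of dealternators.

Section \ref{sec-basic} fixes conventions for diagrams and tangles. In Section \ref{sec-knots}, we construct the knots and compute their Turaev genus. Section \ref{sec-cut} bounds the number of dealternators in a diagram that shows many summands, and Section \ref{sec-visible} produces such a diagram. The theorem is proved in Section \ref{sec-main}.

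\section{Basic Notions}\label{sec-basic}

In this section, we collect the facts about checkerboard colorings, the Turaev genus and tangles that are needed later.

\subsection*{Colored diagrams}
A \emph{colored diagram} is a link diagram on $S^2$ with a checkerboard coloring of its faces. The \emph{incidence} $\eta(c)$ of a crossing is $+1$ if the $0$-smoothing (the $A$-smoothing) joins the two black corners at $c$, and $-1$ otherwise. A crossing with $\eta=-1$ is a \emph{dealternator}, and a diagram or part of one is \emph{clean} if it has no dealternators. A connected diagram is alternating exactly when it is clean for one of its two colorings. Thus $\dalt(K)$ is the least number of dealternators in a colored diagram of $K$.

We direct the edges of a colored diagram so that the black face is always on the same side. The side is chosen so that, at a crossing with $\eta=+1$, the two edges of the understrand point towards the crossing. Around the boundary of any disk transverse to the diagram, the edges point alternately in and out.

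\begin{lemma}\label{lem-nullity}
If a connected colored diagram with $m$ dealternators represents a split union of $\nu$ nonempty links, then $\nu-1\leq m$.
\end{lemma}

\begin{proof}
The Goeritz matrix is the reduced Laplacian of the Tait graph with edge weights $\eta$. With all weights $+1$ it is positive definite, and changing one weight changes it by a matrix of rank at most one. So its nullity is at most $m$. It presents the first homology of the double branched cover, which has rank at least $\nu-1$.
\end{proof}

\subsection*{Turaev genus}
Let $D$ be a knot diagram with $c(D)$ crossings, and let $|s_0|$ and $|s_1|$ be the numbers of circles in its all $0$ and all $1$ states. Then
$$g_T(D)=\tfrac12\bigl(c(D)+2-|s_0|-|s_1|\bigr),$$
and $g_T(K)$ is the minimum of $g_T(D)$ over the diagrams of $K$. The diagram is \emph{adequate} if, in both states, every crossing touches two different circles. We use the following result from \cite{Abe}.

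\begin{theorem}[Abe]\label{thm-abe}
If $D$ is an adequate diagram of a knot $K$, then $w(K)-2=g_T(K)=g_T(D)$.
\end{theorem}

\subsection*{Tangles and fractions}
Unless stated otherwise, tangles have four ends. We write $X+Y$ for the horizontal sum, $X*Y$ for the vertical stack, and $[0]$ and $[\infty]$ for the crossingless tangles with horizontal and vertical arcs. The numerator and denominator closures are $X^{\rm num}$ and $X^{\rm den}$; the second joins the two left ends to each other and the two right ends to each other.

A connected clean tangle diagram $X$ is called \emph{black} or \emph{white} according to the color of its top and bottom faces. Its \emph{graph} $G$ is the Tait graph on the faces of that color. The top and bottom faces are the \emph{terminals} $u,v$ of $G$.

We recall some standard facts (see \cite{Conway,Montesinos,GK}). A two-string tangle $X$ determines a pair of integers $(\alpha,\beta)$, up to overall sign, with $|\alpha|=\det X^{\rm num}$ and $|\beta|=\det X^{\rm den}$. Its \emph{fraction} is $\alpha/\beta$. The pairs of $X+X'$ and $X*X'$ are
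\begin{equation}\label{eq-fraction}
(\alpha\beta'+\alpha'\beta,\ \beta\beta')\qquad\text{and}\qquad(\alpha\alpha',\ \alpha\beta'+\alpha'\beta),
\end{equation}
and the mirror image has pair $(-\alpha,\beta)$. Slopes on the boundary torus of the double branched cover of $X$ correspond to rational tangles with the same ends as $X$. The fraction of $X$ is the slope that is rationally null-homologous in the cover. If $X$ is black, then $\alpha$ counts the spanning trees of $G$, and $\beta$ counts those of $G$ with its terminals identified. In particular, the fraction lies in $(0,\infty)$. Every rational tangle with fraction in $(0,\infty)$ has a black diagram.

\subsection*{The bracket of a tangle}
Let $f_X\in\ZZ[A^{\pm1}]$ be the coefficient of $[0]$ in the Kauffman bracket of $X$. Up to a factor $\pm A^k$, it is unchanged by isotopy rel boundary, by adding horizontal twists, and by the three rotations through $\pi$ used in mutation.

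Let $X$ be connected and clean, and let its graph have $V$ vertices and $n$ edges. Put $x=A$ if $X$ is black and $x=A^{-1}$ if $X$ is white. The state sum reads
\begin{equation}\label{eq-f}
f_X=\sum_H x^{2|H|-n}\,(-x^2-x^{-2})^{2k(H)+|H|-V-2}.
\end{equation}
Here $H$ runs over the sets of edges that do not connect $u$ to $v$, and $k(H)$ is the number of components of the spanning subgraph with edge set $H$.

\begin{lemma}\label{lem-lowest}
The coefficient of the lowest power of $x$ in $f_X$ is $\pm1$.
\end{lemma}

\begin{proof}
Each loop of $G$ contributes a factor $-x^3$ to \eqref{eq-f}, so we may assume that there are none. The lowest exponent in the term of $H$ is a constant minus $4k(H)$, and only $H=\emptyset$ has $k(H)=V$.
\end{proof}

\section{Knots Built from Chains of Tangles}\label{sec-knots}

In this section, we define the knots, compute their Turaev genus and describe their Conway spheres.

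\subsection*{The basic tangle}
Let $M$ be an odd positive integer. Take the plane graph on vertices $u,y,z,v$ with edges $uy,uz,yz,yv,zv$. Replace each of $uy$, $yz$, $zv$ by $5M$ parallel edges, and each of $uz$, $yv$ by $10M$ parallel edges. Let $T$ be the black tangle with this graph. Switching all crossings gives the mirror image $T^*$, which is a white tangle with the same graph. We regard a tangle or knot as an orbifold with cone angle $\pi$ along its strands.

\begin{lemma}\label{lem-T}
The tangle $T$ has the following properties.
\begin{enumerate}
\item[(i)] Its pair is $(2625M^3,375M^2)$. Both entries are odd, and the fraction is the integer $7M$.
\item[(ii)] The coefficient of the highest power of $A$ in $f_T$ is $\pm3$.
\item[(iii)] For large $M$, the orbifold of $T$ is hyperbolic with one cusp.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is a count of spanning trees. For (ii), the highest exponent in the term of $H$ in \eqref{eq-f} is a constant plus $4(|H|+k(H))$. The four cuts separating $u$ from $v$ have $15M$, $15M$, $15M$ and $25M$ edges. If $k(H)$ is $3$ or $4$, then $H$ omits at least $25M$ edges. So the maximum is attained exactly by the complements of the three smallest cuts. These contribute with the same sign.

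For (iii), double a regular ideal hyperbolic octahedron along its faces. The result is a hyperbolic orbifold with six cusps, whose singular set is the octahedral graph, the medial graph of $K_4$. We obtain $T$ by filling five of the cusps with rows of $5M$ or $10M$ half-twists. The claim follows from Thurston's hyperbolic Dehn filling theorem for orbifolds \cite{DM}.
\end{proof}

We fix an odd $M$ for which (iii) holds.

\subsection*{Chains}
\begin{definition}
A \emph{chain} is a horizontal sum of an odd number of \emph{summands}, each equal to $T$ or $T^*$, in which the first and last summands are different. Summands equal to $T$ are \emph{black} and the others are \emph{white}. A \emph{block} is a maximal run of consecutive summands of one color.
\end{definition}

Given chains $C_1,\ldots,C_g$ with $g\geq1$, set
\begin{equation}\label{eq-K}
K=\bigl(C_1*\cdots*C_g*\underbrace{T*\cdots*T}_{g+1}\bigr)^{\rm den}.
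\end{equation}
Every chain has an even number of blocks. Let $2d$ be the total number of blocks, so that $d$ of them are white. Let $b$ be the least length of a block. We assume throughout that $b\geq13$.

\begin{proposition}\label{prop-upper}
The link $K$ is a knot with $w(K)-2=g_{alt}(K)=g_T(K)=g$ and $\dalt(K)\leq d$.
\end{proposition}

\begin{proof}
By \eqref{eq-fraction}, a sum or stack of an odd number of tangles whose pairs have odd entries again has such a pair. Hence $\det K$ is odd and $K$ is a knot.

Let $D$ be the diagram \eqref{eq-K}. The graph of $T$ has no loop, no bridge and no edge $uv$. Therefore, in either extreme state, each crossing of $T$ joins a circle lying inside $T$ to a different circle. So $D$ is adequate.

Suppose that the chains have $n_+$ black and $n_-$ white summands in total. A copy of $T$ or $T^*$ has $35M$ crossings and $35M-1$ interior faces, and each interior face gives one circle in one of the two states. It remains to count the other circles. In $s_1$, each $T$ connects its ends as $[0]$ and each $T^*$ as $[\infty]$. This gives $(n_--g)+(g+1)$ circles. In $s_0$ the roles are exchanged, and there are $(n_+-g)+2$ circles. Thus
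$$|s_0|+|s_1|=c(D)-(n_++n_-+g+1)+(n_++n_--g+3)=c(D)+2-2g.$$
The first claim now follows from Theorem \ref{thm-abe} and \eqref{eq-chain}.

For the second claim (cf.~\cite{AL}), let $X$ be a white block. Number its ends $1,2,3,4$ cyclically, so that the strands leaving at $1$ and $3$ have just passed under a crossing. Lift the strand leaving at $1$ over $X$, and lay it down around $X$, passing over the strands $2,3,4$. If we switch its crossing with strand $3$, the new tangle is alternating, and at each of its four ends the last crossing has changed from over to under or conversely. Doing this for all $d$ white blocks makes the whole diagram alternating.
\end{proof}

\subsection*{Conway spheres}
Denote the summands by $T_j$, numbered consecutively along each chain, and let $B_j$ be the ball containing $T_j$. A \emph{copy} of $B_j$ is its image under an isotopy of $S^3$ preserving $K$. A ball is \emph{trivial} if it misses $K$ or meets it in one unknotted arc. Surfaces are transverse to $K$, and the points where they meet $K$ are \emph{punctures}.

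\begin{lemma}\label{lem-spheres}
Let $Z$ be a copy of $B_j$.
\begin{enumerate}
\item[(i)] Every sphere with at most two punctures bounds a trivial ball, so $K$ is prime. The ball $Z$ lies neither in a trivial ball nor in a copy of $B_i$ with $i\neq j$.
\item[(ii)] A disk $\Delta$ with $\Delta\cap\partial Z=\partial\Delta$ and at most one puncture is parallel, through a trivial ball, to a disk in $\partial Z$.
\item[(iii)] If a disk with two punctures cuts $Z$ into two balls, each with four punctures on its boundary, then one of these balls is a copy of $B_j$.
\item[(iv)] Disjoint copies of distinct balls $B_i$ can be moved simultaneously to the balls $B_i$ by an isotopy preserving $K$.
\item[(v)] Suppose that $T_j$ is neither first nor last in its chain. Let $Z'\supset Z$ be a ball that is disjoint from copies of $B_{j-1}$ and $B_{j+1}$, and whose boundary has at most four punctures. Then $Z'$ is a copy of $B_j$.
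\end{enumerate}
\end{lemma}

\begin{proof}
Cut the orbifold of $K$ along the spheres around the chains and around all the tangles $T$ and $T^*$ in \eqref{eq-K}. Besides the hyperbolic pieces, we get one piece $P_i$ for each chain and a central piece $P_0$. Each of $P_0,\ldots,P_g$ is doubly covered by $F\times S^1$, where $F$ is a planar surface with at least three boundary circles. It is Seifert fibered over a polygon whose sides are alternately mirrors and boundary arcs. On the sphere between $P_i$ and $P_0$, the two fibers have slopes $\infty$ and $0$.

All the pieces are irreducible and have incompressible boundary. So the orbifold is irreducible, and the cutting spheres are incompressible and form its characteristic family in the sense of Bonahon and Siebenmann \cite{BS} (see also \cite[Chapter 3]{BMP}). This gives (i), (ii) and (iv). Part (iii) holds because a hyperbolic piece contains no essential annular suborbifold.

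In (v), each side of $\partial Z'$ contains one of the hyperbolic pieces. So neither side is a rational tangle or lies in a trivial ball, and $\partial Z'$ is an incompressible Conway sphere. By the characteristic property, it is isotopic to a cutting sphere or to a vertical sphere in some $P_i$. A vertical sphere lies over an arc joining two mirrors, so it divides the boundary spheres of $P_i$ into two cyclic intervals. Since $\partial Z'$ separates $B_j$ from both of its neighbors, it is parallel to $\partial B_j$.
\end{proof}

\section{Displayed Summands and Dealternators}\label{sec-cut}

In this section, we bound the number of dealternators in a diagram in which many summands can be seen. Let $D$ be any colored diagram of $K$. We identify $K$ with the knot drawn by $D$ through an orientation-preserving homeomorphism of $S^3$.

\begin{definition}
A disk $E\subset S^2$ \emph{displays} the summand $T_j$ if $D\cap E$ is a clean tangle diagram and a thin ball around $E$ is a copy of $B_j$. A \emph{display} in $D$ is a possibly empty family of disjoint disks that display summands from distinct blocks. The remaining blocks are \emph{missed} by the display.
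\end{definition}

The ball around $E$ may be identified with $B_j$ by a complicated map of four-punctured spheres. The next lemma controls this map.

\begin{lemma}\label{lem-color}
Suppose that $E$ displays $T_j$. There is a clean tangle diagram $Y$ in $E$ such that replacing $D\cap E$ by $Y$ has the effect of replacing $T_j$ by $[\infty]$. Either $Y$ is connected, or $Y$ is crossingless and the face between its two arcs has the color of $T_j$.
\end{lemma}

\begin{proof}
The diagram $X=D\cap E$ is connected, since $K$ is a knot and $\partial B_j$ is incompressible. View $E$ so that $X$ is black. Then the null-homologous slope is $\alpha/\beta$, with $\alpha,\beta$ positive and coprime. Let $\alpha'/\beta'$ be the slope that corresponds to the slope $\infty$ of $T_j$. The fraction of $T_j$ is an integer, so the two slopes have intersection number one, that is, $|\alpha\beta'-\alpha'\beta|=1$. Hence $\alpha'$ and $\beta'$ do not have opposite signs, and $\alpha'/\beta'\in[0,\infty]$. If this slope is in $(0,\infty)$, let $Y$ be a black diagram of the corresponding rational tangle. Otherwise let $Y$ be the crossingless diagram.

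In the second case, view $E$ instead so that $Y=[\infty]$. The face between the arcs of $Y$ then has the color of $X$. The identification with $B_j$ now preserves the slope $\infty$, so on the boundary it is a composition of horizontal twists and rotations through $\pi$. Thus $f_X=\pm A^kf_{T_j}$ for some $k$. If $T_j$ is black, the highest power of $A$ in $f_X$ has coefficient $\pm3$ by Lemma \ref{lem-T}, and Lemma \ref{lem-lowest} shows that $X$ is not white. The argument for white $T_j$ is symmetric.
\end{proof}

\begin{proposition}\label{prop-cut}
If a colored diagram of $K$ has $m$ dealternators and a display that misses $t$ blocks, then $m\geq d-t$.
\end{proposition}

\begin{proof}
Read the blocks of each chain cyclically. Omitting a block lowers the number of color changes by at most two. So we can select $2q_i$ displayed summands of alternating colors in the chain $C_i$, with $\sum q_i\geq d-t$. Use Lemma \ref{lem-spheres}(iv) to identify their balls with the standard ones, and make the replacement of Lemma \ref{lem-color} in all their disks. We obtain a colored diagram $D'$ with $m$ dealternators. It represents the link obtained from \eqref{eq-K} by replacing the selected summands by $[\infty]$.

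This link is a split union of links that we call \emph{parts}. There is one part between any two consecutive selected summands of a chain. It is an unknot or a connected sum of copies of $T^{\rm den}$ and its mirror image. There is one further part $Q_0$. Apart from connected summands of the same kind, $Q_0$ is the closure of the stack formed by the $g+1$ extra copies of $T$ and the chains with $q_i=0$. The fraction of a chain is an odd multiple of $7M$, so the reciprocals of the fractions in this stack add up to at least $1/(7M)$. By \eqref{eq-fraction}, $\det Q_0\neq0$. Thus every part is non-split, and is carried by a single connected component of $D'$.

If $q_i>0$, then $Q_0$ and the $2q_i-1$ parts inside $C_i$ form a cycle, in which consecutive parts pass through a common selected disk. We claim that no component $\Gamma$ of $D'$ carries exactly one part of this cycle.

Suppose that $\Gamma$ carries only the part $Q$ of the cycle. Let $E,E'$ be the two disks of the cycle through which $Q$ passes. Each also contains a strand that is not on $\Gamma$, so $D'$ is crossingless in both. The diagrams of the other parts of the cycle, together with the other disks of the cycle, form a connected set disjoint from $\Gamma$. This set lies in one face of $\Gamma$. Since $\Gamma$ is connected, that face is a disk, and a thin collar of its boundary lies in a single face of $D'$. The collar passes between the two arcs in $E$ and between the two arcs in $E'$. By Lemma \ref{lem-color}, these two places have opposite colors. This contradiction proves the claim.

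Now let a component of $D'$ have $m'$ dealternators and carry $\nu$ parts, of which $\nu_i$ belong to the $i$-th cycle. Distinct cycles share only $Q_0$. By Lemma \ref{lem-nullity} and the claim,
$$m'\ \geq\ \nu-1\ \geq\sum_{i:\,\nu_i>0}(\nu_i-1)\ \geq\ \frac12\sum_i\nu_i.$$
Summing over the components gives $m\geq\sum q_i\geq d-t$.
\end{proof}

\section{Finding a Display}\label{sec-visible}

This section is devoted to the proof of the following result.

\begin{proposition}\label{prop-visible}
Let $m=\dalt(K)$. There is a colored diagram of $K$ with $m$ dealternators and a display that misses $t$ blocks, where either $t=0$ or $t(b-12)\leq12(m-1)$.
\end{proposition}

Among all colored diagrams $D$ of $K$ with $m$ dealternators and all displays in them, choose a pair for which $t$ is least. Assume that $t\geq1$. Let $J$ index all summands of the missed blocks, so that $|J|\geq bt$.

\subsection*{Standard position}
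Following \cite{Menasco}, place a small \emph{crossing ball} at each crossing of $D$. Let $K$ run along $S^2$ outside these balls, with each overstrand on the upper hemisphere of its ball and each understrand on the lower one. The \emph{axis} of a crossing ball is the vertical diameter joining the two strands. Let $S^2_+$ and $S^2_-$ be obtained from $S^2$ by replacing the equatorial disks with the upper and lower hemispheres. They bound the \emph{upper} and \emph{lower balls}, whose interiors miss $K$.

A \emph{system} is a family of disjoint copies $Z_j$ of the balls $B_j$, $j\in J$, that are also disjoint from the balls of the display. Systems exist by Lemma \ref{lem-spheres}(iv). Write $S=\bigcup\partial Z_j$. The \emph{weight} of the system is the number of points in which $S$ meets the axes, assumed transverse.

Pushing $S$ away from the axes, we can arrange that it meets each crossing ball in a stack of saddles, one for each point on the axis, and that it is transverse to $S^2_\pm$. The components of $S\cap S^2_+$ and $S\cap S^2_-$ are the \emph{upper} and \emph{lower circles}. Every puncture of $S$ lies on one upper and one lower circle. Fix a system in this position that has least weight and, subject to that, the fewest circles. The next lemma is Menasco's. We include the proof to show that it applies to this choice.

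\begin{lemma}\label{lem-standard}
The surface $S$ meets the upper and lower balls in disks, and no circle meets a crossing ball in more than one arc.
\end{lemma}

\begin{proof}
All disks below can be chosen to miss the balls of the display. By Lemma \ref{lem-spheres}(i), a trivial ball contains no ball of the display or of the system.

If the first statement fails, the intersection of $S$ with the upper or lower ball has a compressing disk there. By Lemma \ref{lem-spheres}(ii), surgery on this disk gives a system with no greater weight and fewer circles.

Suppose that an upper circle meets a crossing ball twice; the lower case is the same. The circles cross the hemisphere in parallel arcs. Since they are disjoint, some circle contains two adjacent arcs. Join these by a segment on the hemisphere. This segment and an arc of $S$ cobound a disk in the upper ball whose interior misses $S$.

If the two arcs are on the same side of the overstrand, they belong to adjacent saddles. Extend the disk between these saddles up to the axis. Pushing $S$ across it lowers the weight by two.

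Otherwise both arcs belong to the top saddle. Extend the disk down to that saddle, passing just beside the axis. We get a once-punctured disk $\Delta$ with boundary on $S$, which is parallel to a once-punctured disk in $S$ by Lemma \ref{lem-spheres}(ii). If we pass on the appropriate side of the axis, the latter disk contains the center of the saddle. Replacing it by $\Delta$ lowers the weight.
\end{proof}

\subsection*{Regions and cells}
The circles cut $S^2_+$ and $S^2_-$ into \emph{upper} and \emph{lower regions}. The \emph{degree} of a region is its number of boundary circles, and a region of degree one is a \emph{leaf}. A region is \emph{inner} if it lies in some $Z_j$, and \emph{outer} otherwise. On each of the two spheres, the regions are the vertices of a tree whose edges are the circles. So if $\Lambda$ is the total number of leaves, then
\begin{equation}\label{eq-tree}
\sum_{\deg R\geq3}(\deg R-2)=\Lambda-4,
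\end{equation}
where the sum runs over both upper and lower regions.

If a crossing ball contains $\mu>0$ saddles, each hemisphere is cut into $2\mu-1$ \emph{strips} and two outermost pieces. The middle strip contains the strand of $K$. Remove all such crossing balls from $S^2$, and cut the rest along $S$. We call the resulting pieces \emph{cells}. Disregarding the crossing balls without saddles, each cell lies in one upper and one lower region, and each region is assembled from cells, strips and outermost pieces.

\begin{lemma}\label{lem-cells}
A leaf contains no strip. If a region $R$ has degree at most two, then each cell of $R$ touches every boundary circle of $R$, and is adjacent to at most two ends of strips of $R$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem-standard}, the two sides of a strip lie on different circles. A region without strips contains just one cell. In an annulus, each strip joins the two boundary circles, so the strips cut the annulus into rectangles, each containing one cell.
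\end{proof}

\begin{lemma}\label{lem-branch}
The outer regions contribute at least $|J|/3$ to the left side of \eqref{eq-tree}.
\end{lemma}

\begin{proof}
The complement of $\bigcup Z_j$ is connected. Cut it along $S^2_+\cup S^2_-$. By Lemma \ref{lem-standard}, each resulting piece meets $S^2_+\cup S^2_-$ in a connected set. Hence any two outer cells are joined by a sequence of outer cells in which consecutive ones share an upper or a lower region.

Suppose that some $\partial Z_j$ touches no outer region of degree at least three. Take an outer cell that touches $\partial Z_j$. Both of its regions have degree at most two. By Lemma \ref{lem-cells}, all cells of these two regions touch the same set of spheres, and this set has at most two members. Repeating the argument, we find that all outer cells touch this same set. This is impossible because $|J|\geq3$.

Thus the degrees of the outer regions of degree at least three add up to at least $|J|$. For each of them $\deg R-2\geq\frac13\deg R$.
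\end{proof}

\subsection*{Leaves}
A leaf is \emph{clean} if it does not meet the crossing ball of a dealternator. Since leaves contain no strips, a hemisphere meets at most two leaves. So at most $4m$ leaves are not clean.

Let $R$ be a clean leaf with boundary on $\partial Z_j$. We describe the case of an upper leaf. For a lower leaf, interchange over with under and in with out. Suppose that $\partial R$ contains $p\leq4$ punctures and meets $s$ crossing balls. At each of those balls, $R$ contains an outermost piece, and an edge of $D$ leaves $R$ to become the understrand. Shrinking the cell of $R$ slightly gives a disk $E$ such that $D\cap E$ is clean and has $p+s$ ends. The $s$ ends leading to understrands point out of $E$. Since the ends point alternately in and out,
\begin{equation}\label{eq-ends}
\text{exactly $(p+s)/2$ of the punctures lie on ends pointing into $E$.}
\end{equation}
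In particular, $p+s$ is even and $s\leq p$.

The leaf $R$ and a disk of $S$ cut a ball off the upper ball. Enlarge it by pushing $R$ slightly downwards, below any crossing balls and display balls that $R$ covers, while keeping $\partial R$ on $S$. Call the result $W$. Then $\partial W=U\cup\Delta$, where $U\subset\partial Z_j$ is a disk with $p$ punctures and $\Delta$ is a disk with $s$ punctures. The disk $\Delta$ misses the axes and meets $S$ only in its boundary. The tangle in $W$ is $D\cap E$, with $p$ ends on the top $U$ and $s$ ends on the bottom $\Delta$. Set
$$S'=(\partial Z_j\smallsetminus U)\cup\Delta .$$
This sphere has $4-p+s\leq4$ punctures.

\begin{lemma}\label{lem-reduce}
If $s>0$, then replacing $\partial Z_j$ by $S'$ does not give a system.
\end{lemma}

\begin{proof}
The replacement does not increase the weight. Consider one of the $s$ crossing balls. The circle $\partial R$ meets it in an outermost arc, which belongs to the lowest saddle. Below that saddle there is a triangle with one side on the axis, one side on the understrand, and one side on $S'$, running across the saddle and down $\Delta$. Its interior misses $K$, the axes and all the spheres. Pushing $S'$ across the triangle slides a puncture past the foot of the axis and removes a point of intersection with the axis. So we would obtain a system of smaller weight.
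\end{proof}

\begin{lemma}\label{lem-inner}
Each $Z_j$ contains at most one clean leaf. If it contains one, then it also contains a region of degree at least three.
\end{lemma}

\begin{proof}
Let $R$ be a clean inner leaf, say an upper one. The disk $\Delta$ cuts $Z_j$ into $W$ and a ball $W'$ bounded by $S'$. We first show that $s\geq3$. Otherwise we are in one of the following cases.

\smallskip\noindent{\bf Case 1:} $s=0$. Then $\partial R$ is also a lower circle, so $\partial Z_j$ is the union of an upper and a lower disk, and $p=4$. Hence $E$ displays $T_j$. It lies in $Z_j$, so it can be added to the display. This contradicts the minimality of $t$.

\smallskip\noindent{\bf Case 2:} $(p,s)=(1,1)$, $(3,1)$ or $(2,2)$. By Lemma \ref{lem-spheres}(ii) and (iii), one of $W,W'$ is a copy of $B_j$. If it is $W$, then $E$ displays $T_j$, which is impossible as before. If it is $W'$, we contradict Lemma \ref{lem-reduce}.

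\smallskip\noindent{\bf Case 3:} $(p,s)=(4,2)$. Here we change the diagram. The two ends on $\Delta$ both point out of $E$, so we can number the six ends cyclically in such a way that these are $1$ and $3$. By Lemma \ref{lem-spheres}(i), the ball $W'$ is trivial. So the tangle in $Z_j$ is obtained from the tangle in $W$ by joining the ends $1$ and $3$ along $\Delta$. It therefore has a diagram $X$ consisting of $D\cap E$ and an arc from $1$ to $3$ that passes under end $2$. The ends $1$ and $3$ point towards the new crossing, so $X$ is clean. Its ends $2,4,5,6$ point out, in, out, in, as do the ends $3,4,5,6$ of $E$.

Erase $D\cap E$. In its place, draw a short arc joining $1$ to $2$, and a small copy of $X$ with its ends $2,4,5,6$ attached to $3,4,5,6$. The result is a colored diagram with $m$ dealternators. The knot has been altered only inside $W$. Joining $1$ to $3$ along $\Delta$ again, we see that the new tangle in $Z_j$ is $X$ with a curl added at one end. It is thus isotopic rel $\partial Z_j$ to the old tangle. So the new diagram represents $K$, the old display survives, and the small copy of $X$ displays $T_j$. This again contradicts the minimality of $t$.

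\smallskip
Hence $s\geq3$. The cell of $R$ is adjacent to $s$ ends of lower strips, namely those containing the understrands. By Lemma \ref{lem-cells}, its lower region has degree at least three, and this region lies in $Z_j$.

Finally, by \eqref{eq-ends}, a clean upper leaf in $Z_j$ has on its boundary at least three punctures where the edge points into $Z_j$. A clean lower leaf has at least three where the edge points out. As $\partial Z_j$ has four punctures, there is at most one such leaf.
\end{proof}

\begin{lemma}\label{lem-outer}
There are at most $4t$ clean outer leaves.
\end{lemma}

\begin{proof}
Let $R$ be a clean outer leaf with boundary on $\partial Z_j$, say an upper one. If $s=0$, then $\partial R$ is the only upper circle of $\partial Z_j$, and the upper circles of the other spheres lie in $R$. This is impossible, so $s>0$. The case $(p,s)=(1,1)$ is excluded by Lemmas \ref{lem-spheres}(ii) and \ref{lem-reduce}. Hence $p+s\geq4$. By \eqref{eq-ends}, the circle $\partial R$ has at least two punctures where the edge points out of $Z_j$. A lower leaf has at least two where the edge points in. So each sphere $\partial Z_j$ bounds at most two clean outer leaves.

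Suppose that $T_j$ is neither first nor last in its block. The ball $Z_j\cup W$ has boundary $S'$. It is disjoint from the other balls of the system, because each of them has an upper circle and $R$ is a leaf. In particular it misses $Z_{j-1}$ and $Z_{j+1}$. By Lemma \ref{lem-spheres}(v) it is a copy of $B_j$, and by Lemma \ref{lem-spheres}(i) it contains no ball of the display. This contradicts Lemma \ref{lem-reduce}. So only the $2t$ spheres at the ends of the missed blocks can bound clean outer leaves.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-visible}]
Let $h$ be the number of clean inner leaves. By Lemma \ref{lem-inner}, the inner regions contribute at least $h$ to the left side of \eqref{eq-tree}. By Lemma \ref{lem-branch}, the outer regions contribute at least $bt/3$. By Lemma \ref{lem-outer}, $\Lambda\leq4m+h+4t$. Therefore
$$h+\frac{bt}{3}\ \leq\ 4m+h+4t-4,$$
which is the inequality $t(b-12)\leq12(m-1)$.
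\end{proof}

\section{Dealternating Number and Turaev Genus}\label{sec-main}

In this section, we combine the two estimates and draw some consequences.

\begin{theorem}\label{thm-bound}
Let $K$ be the knot \eqref{eq-K}, with $2d$ blocks, each of length at least $b\geq13$. Then
$$d-\frac{12(d-1)}{b}\ \leq\ \dalt(K)\ \leq\ d.$$
In particular, $\dalt(K)=d$ whenever $b>12(d-1)$.
\end{theorem}

\begin{proof}
The upper bound is in Proposition \ref{prop-upper}. Let $m=\dalt(K)$, and take $t$ as in Proposition \ref{prop-visible}. By Proposition \ref{prop-cut}, $d-m\leq t$. If $t=0$, we are done. Otherwise $(d-m)(b-12)\leq12(m-1)$, which rearranges to $(d-m)b\leq12(d-1)$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $g\leq d\leq N$. Form each of $g$ chains from $13N^2+1$ black and $13N^2$ white summands. Order the first chain so that it has $2(d-g+1)$ blocks, each of length at least $13N$. Order each of the other chains so that it has two blocks. Let $K_d$ be the resulting knot \eqref{eq-K}. It has $2d$ blocks, so $\dalt(K_d)=d$ by Theorem \ref{thm-bound}. It is prime by Lemma \ref{lem-spheres}, and its other invariants are given by Proposition \ref{prop-upper}.

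The knots $K_g,\ldots,K_N$ differ only in the order of the summands of the first chain. Two adjacent summands can be exchanged by three mutations: rotate their sum about the vertical axis, and then rotate each of them back.
\end{proof}

\begin{corollary}
For every $d\geq1$, there is a knot with dealternating number $d$ that has the same double branched cover and the same Khovanov homology over $\ZZ/2$ as an almost alternating knot.
\end{corollary}

\begin{proof}
Take $g=1$ and compare $K_d$ with $K_1$. Mutation preserves the double branched cover, and it preserves Khovanov homology over $\ZZ/2$ by \cite{Bloom,Wehrli}.
\end{proof}

\begin{corollary}\label{cor-linear}
There are $\varepsilon>0$ and infinitely many prime knots of Turaev genus one whose dealternating number is at least $\varepsilon$ times their crossing number.
\end{corollary}

\begin{proof}
Take one chain with $2d$ blocks, one of length $25$ and the rest of length $24$. The diagram \eqref{eq-K} has $35M(48d+3)$ crossings, and Theorem \ref{thm-bound} gives $\dalt(K)\geq(d+1)/2$.
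\end{proof}

\begin{remark}
Our argument uses that the crossing changes produce an alternating \emph{diagram}. It gives no lower bound for the alternation number, where they are only required to produce an alternating knot. We do not know whether the alternation number is bounded on knots of Turaev genus one.
\end{remark}

\end{document}
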